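# A short proof of logarithmic stability for the partial data problem in a slab

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro and Marinov proved two log-log stability estimates for recovering a compactly supported potential in a slab, one for data on the same wall and one for data on opposite walls. We prove both by a single elementary argument, using exponential solutions that vanish on both walls. The argument gives more: one logarithm instead of two, an ordinary Sobolev norm for the data, and measurements on an annulus only.

## 1. Introduction

Let $\Sigma=\mathbb R^2\times(0,L)$, with points $x=(x',x_3)$ and walls $\Gamma_1=\{x_3=L\}$ and $\Gamma_2=\{x_3=0\}$. Fix $k\ge0$ and $0<R<R'$. A *potential* is a bounded complex function $q$ supported in $Q=\{|x'|\le R\}\times[0,L]$. Its support may touch the walls. Put
$$P_q=-\Delta-k^2+q.$$
If $k$ is admissible for $q$ (see Section 2), each compactly supported $f\in H^{3/2}(\partial\Sigma)$ is the boundary value of a unique admissible solution $v_q^f$ of $P_qv=0$. The Dirichlet-to-Neumann map is $\Lambda_qf=\partial_\nu v_q^f$. Functions given on one wall are extended by zero to the other.

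### Known results

Let $\Gamma_l^N=\{x\in\Gamma_l:|x'|<R'\}$, and let $\Gamma_1^D\subset\Gamma_1$ be a bounded open set containing $\overline{\Gamma_1^N}$. Li and Uhlmann [LU] proved that inputs on $\Gamma_1^D$ and outputs on either $\Gamma_1^N$ or $\Gamma_2^N$ determine $q$. Krupchyk, Lassas and Uhlmann [KLU] extended this to magnetic potentials.

Caro and Marinov [CM] proved stability. They take $R'<2R$ and fix a smooth open set $\Omega$ with
$$\Sigma\cap\{|x'|\le R'\}\subset\Omega\subset\Sigma\cap\{|x'|\le 2R\},$$
whose boundary contains a neighbourhood of each $\overline{\Gamma^N_l}$ in $\Gamma_l$. They measure the error in the data by the special operator norm
$$\varepsilon_l^*=\sup_{f,g\ne0}\frac{\big|\int_{\Gamma_l}g\,(\Lambda_{q_1}-\Lambda_{q_2})f\big|}{\|v_0^f\|_{L^2(\Omega)}\,\|g\|_{H^{3/2}}},$$
where $f,g\in H^{3/2}$ are supported in $\overline{\Gamma_1^D}$ and $\overline{\Gamma_l^N}$ respectively. For potentials bounded in $H^s(\Sigma)$, $s>3/2$, their Theorems 2 and 3 give a $\delta>0$ such that
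$$\|q_1-q_2\|_{L^\infty}\le C\big(\log[1+|\log(\delta\varepsilon_l^*)|]\big)^{-\theta\frac{s-3/2}{s+1}}\qquad\text{if }\delta\varepsilon_l^*<1.\tag{1}$$
Here $0<\theta<1/10$ for $l=2$ and $0<\theta<1/5$ for $l=1$. For $l=1$ they also require the zero extensions of the potentials to be bounded in $H^s(\mathbb R^3)$.

On bounded domains, a single logarithm is known when the inaccessible boundary lies in one plane [HW], or when the coefficient is known near the boundary [AK, RS]. In the slab, Zheng, Duan and Jing [ZDJ] recently obtained a single logarithm from arbitrary boundary patches, for coercive convection–diffusion operators with coefficients supported away from the walls. For supports meeting the walls they give no rate, so their result does not contain (1).

### What is new

Let $A=\{R<|x'|<R'\}$. Let $X_l$ be the closure of $C_c^\infty(A)$ in $H^{3/2}(\mathbb R^2)$, regarded as a Hilbert space of functions on $\Gamma_l$. Put
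$$\varepsilon_l=\sup\Big\{\Big|\int_{\Gamma_l}g\,(\Lambda_{q_1}-\Lambda_{q_2})f\Big|:\ \|f\|_{X_1}\le1,\ \|g\|_{X_l}\le1\Big\}.$$

**Theorem.** *Let $l\in\{1,2\}$ and $s>3/2$. Let $q_1,q_2$ be potentials with $\|q_j\|_{H^s(\Sigma)}\le M$, and let $k$ be admissible for $q_1$, $q_2$ and $0$. Then*
$$\|q_1-q_2\|_{L^\infty(\Sigma)}\le C\,\big[\log(2+1/\varepsilon_l)\big]^{-\frac{s-3/2}{4s}},$$
*where $C$ depends only on $L,R,R',k,M,s$. The right side is read as $0$ if $\varepsilon_l=0$.*

**Corollary.** *Under the same hypotheses, (1) holds for $l=1,2$, for every $\delta>0$ and every $0<\theta\le1/4$. The constant depends only on the quantities above and on $\delta$.*

As in the proof in [CM], the measurement radius $R'$ is part of the fixed geometry on which constants depend.

The main contribution is the simpler proof. It compares with [CM] as follows.

| In [CM] | Here |
|---|---|
| Two families of reflected exponential solutions, with separate arguments for $l=1,2$ | One family, built from a Fourier series, and one argument |
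| The Carleman estimate with boundary terms of [BU] | Not needed, since the solutions vanish on both walls |
| Phung's quantitative unique continuation theorem [P] | An energy inequality and the maximum modulus principle |
| The Runge theorem of [LU] and a special operator norm | One application of Hahn–Banach |
| Analytic continuation to low frequencies | Not needed, since the frequency lattice avoids the origin |

No result on unique continuation, approximation or inverse problems is quoted in the proof.

Several ideas are borrowed. Exponential solutions vanishing on one plane are due to Isakov [I], and [KLU] avoid the boundary Carleman estimate by making each of two solutions vanish on a different wall. The shifted lattice is Hähner's [H]. Expansions in transversal Dirichlet eigenfunctions appear in [KSU]. Passing to the wave equation through an imaginary variable goes back to Lewy, and the analytic weight in Lemma 2 to Carleman; see [FT]. Quantitative approximation by duality follows Rüland and Salo [RS] and is also used in [ZDJ]. The integral identity and the frequency splitting are Alessandrini's [A].

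## 2. The direct problem

After a dilation we may assume $L=\pi$. We write $a\lesssim b$ for $a\le Cb$ with $C$ as in the Theorem. Unmarked norms of functions are $L^2$ norms, and functions in $L^2(Q)$ are extended by zero.

We recall the notion of admissibility from [KLU, Appendix A], which is the one used in [CM]. Suppose $w\in H^2_{\rm loc}(\overline\Sigma)$ and that $P_0w$ and $w|_{\partial\Sigma}$ have compact support. Write
$$w=\sum_{m\ge1}w_m(x')\sin mx_3.$$
Then $w$ is *admissible* if $w_m$ decays at infinity for $m>k$ and satisfies the Sommerfeld radiation condition for $m<k$. If $k$ is *admissible for $q$*, then $k$ is not a positive integer, and the problem
$$P_qw=h,\qquad w|_{\partial\Sigma}=0$$
has a unique admissible solution $w=G_qh$ for each compactly supported $h\in L^2(\Sigma)$. We assume no bound on $G_q$. If $E\in H^2(\Sigma)$ is a compactly supported extension of $f$, then $v_q^f=E-G_qP_qE$.

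Let $w$ be admissible and zero on $\partial\Sigma$, and put $F=P_0w$. Then $(-\Delta_{x'}+m^2-k^2)w_m=F_m$ in $\mathbb R^2$, so
$$w_m=\Phi_m*F_m,\qquad 
\Phi_m(x')=\begin{cases}\frac1{2\pi}K_0\big(\sqrt{m^2-k^2}\,|x'|\big),&m>k,\\[3pt] \frac i4H_0^{(1)}\big(\sqrt{k^2-m^2}\,|x'|\big),&m<k.\end{cases}\tag{2}$$
These standard fundamental solutions are even, locally integrable and smooth away from $0$. The function $K_0(t)$ and each of its derivatives are $O(e^{-t})$ as $t\to\infty$.

Since $\Phi_m$ is even, (2) gives $\int \tilde w\,P_0w=\int w\,P_0\tilde w$ for any two such functions $w,\tilde w$. The same then holds with $P_q$ in place of $P_0$. Take $w=G_qh$ and $\tilde w=G_qP_qE$. Green's formula gives
$$\int_\Sigma h\,v_q^f=\int_\Sigma(E\,P_qw-w\,P_qE)=-\int_{\partial\Sigma}f\,\partial_\nu G_qh.\tag{3}$$

## 3. Solutions that vanish on both walls

Let $Z=\{|x'|<R'\}\times(0,\pi)$ and
$$\mathcal S_q=\{u\in H^2(Z):\ P_qu=0\text{ in }Z,\ \ u=0\text{ for }x_3\in\{0,\pi\}\}.$$
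We use the box $B=(-R',R')^2\times(0,\pi)$ and the shifted lattice $\mathcal L=\frac\pi{R'}(\mathbb Z+\frac12)^2$. In Lemmas 1 and 3, $q$ denotes either $q_1$ or $q_2$, and only the bound $\|q\|_{L^\infty}\lesssim1$ enters the constants.

**Lemma 1.** *There is a constant $\tau_0\ge1$ for which the following hold.*

*(a) Let $m\ge1$ be an integer, and let $\beta,\tau\in\mathbb R$ satisfy $\tau^2=\beta^2+m^2\ge\tau_0^2$. Then $\mathcal S_q$ contains a function*
$$u=e^{\tau x_1}\big(e^{i\beta x_2}\sin mx_3+r\big),\qquad\|r\|\lesssim1/|\tau|.$$

*(b) If $\varphi\in H^2(\Sigma)$ vanishes on $\partial\Sigma$ and has support in $\{|x'|<R'\}$, then $\|\varphi\|\lesssim\|P_q\varphi\|$.*

**Proof.** The functions $e^{i\xi\cdot x'}\sin nx_3$, with $\xi\in\mathcal L$ and $n\ge1$, form an orthogonal basis of $L^2(B)$. The operator $D=-e^{-\tau x_1}\Delta e^{\tau x_1}$ multiplies them by
$$|\xi|^2+n^2-\tau^2-2i\tau\xi_1.$$
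The imaginary part of this number has modulus at least $\pi|\tau|/R'$. Dividing coefficients by it therefore defines a right inverse $S$ of $D$, of norm $O(1/|\tau|)$ on $L^2(B)$. For fixed $\tau$ the divisors grow like $|\xi|^2+n^2$, so the series for $Sh$ converges in $H^2(B)$ and vanishes on both walls.

Put $J\psi=S((q-k^2)\psi)$. Then $\|J\|\lesssim1/|\tau|$. Choose $\tau_0$ so that $\|J\|\le\frac12$ for $|\tau|\ge\tau_0$.

(a) The function $a=e^{i\beta x_2}\sin mx_3$ satisfies $Da=0$. Solve $r=-J(a+r)$ by a Neumann series. Then $\|r\|\lesssim1/|\tau|$, the function $r$ lies in the range of $S$, and $(D+q-k^2)(a+r)=0$.

(b) Take $\tau=\tau_0$ and $\psi=e^{-\tau x_1}\varphi$. Integrating $D\psi$ by parts against the basis produces no boundary terms, so $SD\psi=\psi$. Hence $(1+J)\psi=S(e^{-\tau x_1}P_q\varphi)$, which gives the estimate. ∎

## 4. Continuation from one wall

Put $\rho=(R'-R)/7$ and
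$$A_j=\{R+j\rho<|x'|<R'-j\rho\}\qquad\text{for real }j\in[1,3].$$
Fix a smooth function $\chi(x')$ equal to $1$ for $|x'|\le R+3\rho$ and to $0$ for $|x'|\ge R'-3\rho$. The commutator
$$[\Delta,\chi]w=2\nabla\chi\cdot\nabla_{x'}w+(\Delta\chi)w$$
vanishes unless $x'\in A_3$. We regard $\partial_\nu w$ as an element of the dual space $X_l^*$ by integration over $\Gamma_l$.

**Lemma 2.** *There is a constant $\mu>0$ such that, for $l\in\{1,2\}$, $F\in L^2(Q)$, $w=G_0F$ and $0<\eta\le1$,*
$$\|[\Delta,\chi]w\|\lesssim\eta\|F\|+\eta^{-\mu}\|\partial_\nu w\|_{X_l^*}.$$

**Proof.** By the symmetry $x_3\mapsto\pi-x_3$ we may take the wall to be $x_3=0$. Put $b=\|\partial_\nu w\|_{X_l^*}$. Since $F_m$ is supported in $|x'|\le R$, formula (2) gives
$$|\partial^\alpha w_m|\le C_\alpha\, m^{|\alpha|}e^{-j\rho m}\|F\|\quad\text{on }A_j,\qquad j=1,2.\tag{4}$$
Thus the series
$$W(z)=\sum_{m\ge1}w_m\sin mz$$
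converges uniformly, with all derivatives, for $x'\in A_2$ and $|\operatorname{Im}z|\le\rho$. It is holomorphic in $z$ and equals $w(\cdot,z)$ for $0\le z\le\pi$. Throughout the strip, $\|W(z)\|_{H^1(A_3)}\lesssim\|F\|$.

*On the wall.* Let $p=\partial_3w|_{x_3=0}=\sum mw_m$. By (4), $\|p\|_{C^2(A_1)}\lesssim\|F\|$. Take $0\le\psi\in C_c^\infty(A_1)$ with $\psi=1$ on $A_2$. Then
$$\|p\|^2_{L^2(A_2)}\le\int p\,\psi\bar p\le b\,\|\psi\bar p\|_{H^{3/2}}\lesssim b\|F\|.$$

*On the imaginary axis.* For $x'\in A_2$, the function $V(t)=-iW(it)=\sum w_m\sinh mt$ solves the wave equation
$$V_{tt}=(\Delta_{x'}+k^2)V,\qquad V(0)=0,\qquad V_t(0)=p.$$
For $0\le t\le\rho$ let
$$\mathcal E(t)=\int_{A_{2+t/\rho}}\big(|V_t|^2+|\nabla_{x'} V|^2+|V|^2\big)\,dx'.$$
The domain shrinks at unit speed, so the boundary term in $\mathcal E'$ is nonpositive and $\mathcal E'\le(1+k^2)\mathcal E$. As $V$ is odd in $t$, it follows that
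$$\|W(it)\|_{H^1(A_3)}\lesssim\|p\|_{L^2(A_2)}\lesssim(b\|F\|)^{1/2}\qquad(|t|\le\rho).$$

*On the real axis.* Consider the half-strip $\operatorname{Re}z\ge0$, $|\operatorname{Im}z|\le\rho$, and let $\omega(z)=e^{-\pi z/(2\rho)}$. There $0\le\operatorname{Re}\omega\le1$, and $\operatorname{Re}\omega=0$ on the two horizontal sides. On $[0,\pi]$ we have $\omega\ge\kappa:=\omega(\pi)>0$.

For $\lambda\ge1$, apply the maximum modulus principle to the bounded $H^1(A_3)$-valued function $\lambda^{\omega(z)}W(z)$ on this half-strip. It gives
$$\lambda^\kappa\|w(\cdot,x_3)\|_{H^1(A_3)}\lesssim\|F\|+\lambda(b\|F\|)^{1/2}\lesssim\|F\|+\lambda^2b\qquad(0\le x_3\le\pi).$$
Take $\lambda=\eta^{-1/\kappa}$ and $\mu=2/\kappa$. ∎

## 5. Approximation

**Lemma 3.** *Let $u\in\mathcal S_q$, $l\in\{1,2\}$ and $0<\eta\le1$. There is $f\in X_l$ with*
$$\|u-v_q^f\|_{L^2(Q)}\lesssim\eta\|u\|,\qquad\|f\|_{X_l}\lesssim\eta^{-\mu}\|u\|.$$

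**Proof.** It suffices to treat $\eta$ below a fixed small constant. For $h\in L^2(Q)$ put
$$w=G_qh,\qquad\tilde h=[\Delta,\chi]w,\qquad Th=-\partial_\nu w\in X_l^*.$$
Then $P_q(\chi w)=h-\tilde h$. Also $w=G_0F$ with $F=h-q\chi w\in L^2(Q)$. Lemma 1(b), applied to $\chi w$, gives $\|F\|\lesssim\|h\|+\|\tilde h\|$. Insert this in Lemma 2 and absorb the term $\eta\|\tilde h\|$ into the left side:
$$\|\tilde h\|\lesssim\eta\|h\|+\eta^{-\mu}\|Th\|_{X_l^*}.$$
Both $u$ and $\chi w$ vanish on both walls, and $\chi w$ vanishes near $|x'|=R'$. Green's formula therefore gives $\int_Zu\,P_q(\chi w)=0$. Hence
$$\Big|\int_Q hu\Big|=\Big|\int_Z\tilde hu\Big|\lesssim\|u\|\big(\eta\|h\|+\eta^{-\mu}\|Th\|_{X_l^*}\big).$$

By Hahn–Banach, the linear functional $(h,Th)\mapsto\int_Q hu$ extends from the graph of $T$ to $L^2(Q)\times X_l^*$ with the same bound. Since $X_l$ is reflexive, the extension is represented by a pair $d\in L^2(Q)$, $f\in X_l$, with $\|d\|\lesssim\eta\|u\|$ and $\|f\|_{X_l}\lesssim\eta^{-\mu}\|u\|$. By (3), for all $h\in L^2(Q)$,
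$$\int_Qhu=\int_Qhd+(Th)(f)=\int_Qh\,(d+v_q^f).$$
So $u-v_q^f=d$ in $Q$. ∎

## 6. Proof of the Theorem

From now on $q=q_1-q_2$. Since $s>3/2$, we have $\|q\|_{L^\infty}+\|\nabla q\|\lesssim1$. In particular, we may assume that $\varepsilon:=\varepsilon_l$ is below a fixed small constant. If $\varepsilon_l=0$, run the argument with an arbitrary small $\varepsilon>0$ and let $\varepsilon\to0$.

**Step 1: products of solutions.** Let $f\in X_1$ and $g\in X_l$. By uniqueness, $v_{q_1}^f-v_{q_2}^f=-G_{q_2}(qv_{q_1}^f)$. So (3) gives
$$\int_Qq\,v_{q_1}^fv_{q_2}^g=\int_{\Gamma_l}g\,(\Lambda_{q_1}-\Lambda_{q_2})f.$$
Given $u_j\in\mathcal S_{q_j}$, use Lemma 3 to approximate $u_1$ by $v_{q_1}^f$ and $u_2$ by $v_{q_2}^g$. This yields
$$\Big|\int_Qq\,u_1u_2\Big|\lesssim(\eta+\varepsilon\eta^{-2\mu})\|u_1\|\|u_2\|.$$
With $\gamma=1/(2\mu+1)$ and $\eta=\varepsilon^\gamma$, we obtain
$$\Big|\int_Qq\,u_1u_2\Big|\lesssim\varepsilon^\gamma\|u_1\|\|u_2\|.\tag{5}$$

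**Step 2: Fourier coefficients.** For $\xi\in\mathbb R^2$ and integers $n\ge0$, put
$$c(\xi,n)=\int_\Sigma q\,e^{i\xi\cdot x'}\cos nx_3\,dx.$$
Integration by parts gives
$$n\,c(\xi,n)=-\int_\Sigma\partial_3q\,e^{i\xi\cdot x'}\sin nx_3\,dx,\qquad 
\xi\,c(\xi,n)=i\int_\Sigma\nabla_{x'}q\,e^{i\xi\cdot x'}\cos nx_3\,dx.$$
There are no boundary terms, because $\sin nx_3$ vanishes on the walls. These formulas and Bessel's inequality on $B$ show that
$$n|c(\xi,n)|\lesssim1,\qquad\sum_{\xi\in\mathcal L,\ n\ge0}(|\xi|^2+n^2)|c(\xi,n)|^2\lesssim1.\tag{6}$$

Let $N\ge\tau_0$ be an integer. We claim that
$$|c(\xi,n)|\lesssim N^{-3}+e^{CN^4}\varepsilon^\gamma\qquad\text{if }\ \frac{\pi}{2R'}\le|\xi|\le N,\quad 0\le n\le N.\tag{7}$$
The hypotheses are invariant under rotation about the $x_3$-axis, so we may assume $\xi=(0,\sigma)$ with $\sigma=|\xi|$. Put
$$m=N^3,\qquad\beta_1=\frac\sigma2-\frac{n(2m+n)}{2\sigma},\qquad\beta_2=\frac\sigma2+\frac{n(2m+n)}{2\sigma}.$$
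Then $\beta_1+\beta_2=\sigma$, and
$$\beta_1^2+(m+n)^2=\beta_2^2+m^2=:\tau^2,\qquad N^3\le\tau\lesssim N^4.$$
Lemma 1(a) provides $u_j\in\mathcal S_{q_j}$ of the form
$$u_1=e^{\tau x_1}\big(e^{i\beta_1x_2}\sin(m+n)x_3+r_1\big),\qquad 
u_2=e^{-\tau x_1}\big(e^{i\beta_2x_2}\sin mx_3+r_2\big),$$
with $\|r_j\|\lesssim N^{-3}$ and $\|u_j\|\lesssim e^{R'\tau}$. The product formula for sines gives
$$2\int_Qq\,u_1u_2=c(\xi,n)-c(\xi,2m+n)+O(N^{-3}).$$
By (6), $c(\xi,2m+n)=O(N^{-3})$. So (5) proves (7).

**Step 3: summation.** The functions $e^{i\xi\cdot x'}\cos nx_3$, with $\xi\in\mathcal L$ and $n\ge0$, form an orthogonal basis of $L^2(B)$. Every $\xi\in\mathcal L$ has $|\xi|\ge\pi/(2R')$. Use (7) for the $O(N^3)$ indices with $|\xi|\le N$ and $n\le N$, and use (6) for the rest. Parseval's identity gives
$$\|q\|\lesssim N^{3/2}\big(N^{-3}+e^{CN^4}\varepsilon^\gamma\big)+N^{-1}\lesssim N^{-1}+e^{C_1N^4}\varepsilon^\gamma.$$
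Let $N$ be the largest integer with $e^{C_1N^4}\le\varepsilon^{-\gamma/2}$. Since $\varepsilon$ is small, $N\ge\tau_0$, and we get
$$\|q\|\lesssim|\log\varepsilon|^{-1/4}.$$
The Theorem now follows from the Sobolev interpolation inequality
$$\|q\|_{L^\infty(\Sigma)}\lesssim\|q\|_{L^2(\Sigma)}^{1-\frac3{2s}}\|q\|_{H^s(\Sigma)}^{\frac3{2s}}.\qquad\blacksquare$$

## 7. The theorems of Caro and Marinov

**Proof of the Corollary.** Let $f\in X_1$. Choose its extension $E$ supported in a fixed cylinder, with $\|E\|_{H^2}\lesssim\|f\|_{X_1}$. The kernels $\Phi_m$ are bounded in $L^1$ of any fixed disc, uniformly in $m$. So (2) and Young's inequality give
$$\|v_0^f\|_{L^2(\Omega)}=\|E-G_0P_0E\|_{L^2(\Omega)}\lesssim\|f\|_{X_1}.$$
Functions in $X_1$ are supported in $\overline{\Gamma_1^D}$, and functions in $X_l$ are supported in $\overline{\Gamma_l^N}$. Hence $\varepsilon_l\lesssim\varepsilon_l^*$.

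If $\varepsilon_l^*=0$, the Theorem gives $q_1=q_2$. If $0<\delta\varepsilon_l^*<1$, put $t=1+|\log(\delta\varepsilon_l^*)|$. Then $1<t\le C_\delta\log(2+1/\varepsilon_l)$. For $0<\theta\le1/4$ the Theorem gives
$$\|q_1-q_2\|_{L^\infty}\le C\,t^{-\frac{s-3/2}{4s}}\le C\,t^{-\theta\frac{s-3/2}{s+1}}\le C\,(\log t)^{-\theta\frac{s-3/2}{s+1}},$$
which is (1). ∎

This proves Theorems 2 and 3 of [CM]. Their preliminary Theorem 1 says that $f\mapsto\|v_0^f\|_{L^2(\Omega)}$ is a norm for which each partial map $\Lambda_q$ is bounded into $H^{-3/2}(\Gamma^N_l)$. We have not used it, but for completeness we include its short proof, which is essentially theirs.

If $v_0^f=0$ in $\Omega$, then $v_0^f=0$ in $\Sigma$ by analyticity, so $f=0$. Thus the expression is a norm.

Now let $q$ be any potential for which $k$ is admissible. Then $1+qG_0$ is a bounded bijection of $L^2(Q)$, so $G_q=G_0(1+qG_0)^{-1}$ is bounded from $L^2(Q)$ to $L^2(\Omega)$. Since $v_q^f=v_0^f-G_q(qv_0^f)$, we get $\|v_q^f\|_{L^2(\Omega)}\le C_q\|v_0^f\|_{L^2(\Omega)}$.

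For $g\in H^{3/2}$ supported in $\overline{\Gamma_l^N}$, the trace theorem provides $E\in H^2(\Omega)$ with $E=g$ and $\partial_\nu E=0$ on $\partial\Omega$, and $\|E\|_{H^2}\le C_\Omega\|g\|_{H^{3/2}}$. Green's formula then gives the required bound:
$$\Big|\int_{\Gamma_l}g\,\Lambda_qf\Big|=\Big|\int_\Omega v_q^f\,P_qE\Big|\le C_{q,\Omega}\,\|v_0^f\|_{L^2(\Omega)}\|g\|_{H^{3/2}}.$$
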